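\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx,amsmath,amsfonts,amsthm,xspace,enumitem,hyperref}
\setlist[itemize]{leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dyck}{\textsc{Dyck}\xspace}
\newcommand{\pq}{\textsc{PQ}\xspace}
\newcommand{\ins}{\mathsf{ins}}
\newcommand{\ext}{\mathsf{ext}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{Two Messages Suffice to Verify\\ Stacks and Priority Queues in a Stream}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Checking that a string of brackets is well formed, or that a log describes a correct
priority queue, is a basic task for a streaming algorithm. Both problems need
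$\Omega(\sqrt n)$ space on streams of length $n$.

In a streaming interactive proof, the algorithm may question an untrusted prover once
the stream has ended. General-purpose protocols then bring the cost of bracket checking
down to $\polylog(n)$, but they use many rounds. No protocol with a bounded number of
messages was known to achieve cost $n^{o(1)}$.

We show that the number of messages needed for cost $n^{o(1)}$ is exactly two. For both
problems we give a two-message protocol with space and communication
$2^{O((\log\log n)^2)}$, sound against computationally unbounded provers. Using two-server
private information retrieval, the verifier turns the stream into a map on short strings
that is a permutation when the stream is valid and has a small image otherwise. Her
question depends on the stream, and this is necessary: with a question that is independent
of the stream, or with no question at all, the cost is $\Omega(n^{1/4})$. We also give a
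one-message protocol for bracket checking of cost $O(n^{1/3}\log n)$.
\end{abstract}

\section{Introduction}

A client who cannot store her data can still check claims about it, provided that she sees
the data once and can question someone who has kept it. In a \emph{streaming interactive
proof} (SIP) \cite{CTY11}, a small-space \emph{verifier} reads a stream and then exchanges
short messages with an untrusted \emph{prover}. The case of a single message from the prover
is the annotated streaming model \cite{CCMT14}. The \emph{total cost} of a protocol is the
verifier's space plus the length of the conversation.

How much interaction does a given problem need? With polylogarithmically many rounds, every
problem in logspace-uniform NC has polylogarithmic total cost \cite{CTY11}. With a bounded
number of rounds, problems differ sharply. Chakrabarti et al.\ \cite{CCMTV19} gave
protocols of polylogarithmic cost with two messages for point queries, and with three
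messages for medians and nearest neighbors. Inner product has no such protocol, since it lies
outside the communication polynomial hierarchy \cite{CQW26}. The positive results rest on
looking up a \emph{few} entries of a table defined by the stream. This paper concerns problems
that seem to call for polynomially many lookups.

\paragraph{Brackets and Priority Queues.}
The language \dyck consists of the well-formed strings over two kinds of brackets. Recognizing
it is the core of checking that a document's tags match, or that a stack returned what was
pushed onto it. Magniez, Mathieu and Nayak \cite{MMN14} showed that its one-pass space
complexity is $\tilde\Theta(\sqrt n)$, and any constant number of forward passes still needs
$\Omega(\sqrt n)$ space \cite{CCKM13,JN14}. The same bounds hold for \pq, the problem of
checking a log of insertions and minimum extractions \cite{CCKM13}. We study \pq for queues
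that hold a set of keys, which includes \dyck as a special case.

We determine how many messages these problems need at subpolynomial cost. Two messages
suffice, and one does not.

\subsection{Summary of Contributions and Techniques}

Throughout, $n$ is the length of the stream. Table~\ref{tab:compare} lists the upper bounds
for \dyck.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
Reference & Messages & Total Cost\\
\hline
\cite{MMN14} & $0$ & $\tilde O(\sqrt n)$\\
\hline
via \cite{CTY11} & $\polylog(n)$ & $\polylog(n)$\\
\hline
via \cite{RRR16} & a constant that grows as $\epsilon\to0$ & $O(n^{\epsilon})$\\
\hline
Theorem~\ref{thm:one-informal} & $1$ & $O(n^{1/3}\log n)$\\
\hline
Theorem~\ref{thm:two-informal} & $2$ & $2^{O((\log\log n)^2)}$\\
\hline
\end{tabular}
\caption{Protocols for \dyck. The second and third rows apply general-purpose proof systems.}
\label{tab:compare}
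\end{table}

\subsubsection{New Protocols}

\paragraph{Two Messages.}

\begin{theorem}[Informal Version of Theorem~\ref{thm:two}]\label{thm:two-informal}
\dyck and \pq have two-message SIPs of total cost $2^{O((\log\log n)^2)}$. They also have
two-message SIPs of total cost $2^{O(\sqrt{\log n\log\log n})}$ in which both parties are
uniform and run in polynomial time.
\end{theorem}

The first bound measures space as the memory carried from one token to the next, which is
the measure used in streaming lower bounds. The second counts all working space.

\medskip\noindent\textbf{Overview of the Proof.}
A stream is valid exactly when it passes one test for each dyadic interval of time. Each test
asks whether $T[j]=0$, where the table $T$ is a linear function of tokens in the interval, and
the index $j$ is known only when the interval ends. Intervals of a given length follow one
another. So the task is to verify up to $n$ \emph{consecutive} lookups at the price of one.

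A two-server private information retrieval (PIR) scheme expresses $T[j]$ as a difference
$\gamma_0-\gamma_1$. Each $\gamma_b$ is computed from a short linear sketch of $T$ that can be
chosen before $j$ is known. Our verifier computes only one of the two sketches. Her state is
a pair (server, query) that says which one. When $j$ arrives, she moves to a new state by a
rule with the following property. If $\gamma_0=\gamma_1$, the rule permutes the states. If
$\gamma_0\ne\gamma_1$, it merges many pairs of states. The new state selects the sketch for
the next interval.

The verifier never learns the outcome of any test. But permutations compose to a permutation,
and states that have merged stay merged. At the end she reveals her final state and asks the
prover where she started.

\paragraph{One Message.}

\begin{theorem}[Informal Version of Theorem~\ref{thm:one}]\label{thm:one-informal}
\dyck has a one-message SIP of total cost $O(n^{1/3}\log n)$.
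\end{theorem}

The verifier checks distant pairs of brackets by herself, with forward fingerprints as in
\cite{CCKM13}. Nearby pairs are checked with one polynomial, which she evaluates by Thaler's
method of accumulating products of the current sketch values \cite{Tha16}.

\subsubsection{A Lower Bound}

Call a two-message SIP \emph{oblivious} if the verifier's message depends only on her coins.
One-message SIPs are a special case.

\begin{theorem}[Informal Version of Theorem~\ref{thm:lb}]\label{thm:lb-informal}
Every oblivious two-message SIP for \dyck or \pq has total cost $\Omega(n^{1/4})$.
\end{theorem}

This follows from the known space lower bounds by a standard simulation \cite{GR15,CCMTV19}.
Together with Theorem~\ref{thm:two-informal}, it shows that letting a single question depend
on the data gives a nearly exponential saving on a standard streaming problem.

\subsection{Other Related Work}

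The idea of verifying many permutations at once by composing them is due to Kaslasi et al.\
\cite{KRRSV20}, and was developed by Mu et al.\ \cite{MNRV24} to batch non-interactive
statistical zero-knowledge proofs. There the maps are circuits given to the verifier. Our
contribution is to build such maps from lookups that she cannot perform, in such a way that she
can evaluate their composition in one pass.

Liu, Vaikuntanathan and Wee \cite{LVW17} derived conditional disclosure of secrets from
two-server PIR, and Applebaum and Vasudevan \cite{AV21} related conditional disclosure to proof
systems in communication complexity. Our treatment of a single lookup is in the same spirit.
We use the PIR schemes of Dvir and Gopi \cite{DG16} and of Ball, Podolskii and Prior
\cite{BPP26}. Our dyadic tests adapt the algorithms of \cite{MMN14,FM13}, which use
polylogarithmic space but read the stream once in each direction.

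Classical memory checkers \cite{BEGKN94,CKM07} attach timestamps to stored items, whereas our
verifier only observes the log. Chung et al.\ \cite{CKLR11} delegate general streaming
computations with little interaction, under cryptographic assumptions and against
computationally bounded provers.

\section{Models and Problems}

\paragraph{Two-Message Proofs.}
The verifier draws private coins, stores them, and reads the stream $x$ once. She then sends
a \emph{question} to the prover, who knows $x$ and returns an \emph{answer}. Finally she
outputs $0$, $1$ or $\bot$. The protocol computes a Boolean function $F$ if, for every $x$:
\begin{enumerate}
\item some prover makes her output $F(x)$ with probability at least $2/3$, and
\item no prover makes her output $1-F(x)$ with probability more than $1/3$.
\end{enumerate}
Thus both values of $F$ must be provable. In a one-message SIP the question is empty. The prover
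never speaks before the stream ends. The \emph{help cost} is the total length of the messages,
taken to be at least $1$. The \emph{space cost} is the largest number of bits that the verifier
keeps between two symbols that she reads. For a \emph{uniform} verifier we also count the
space used to process a symbol.

\paragraph{The Problems.}
An input to \pq is a sequence of $n$ operations $\ins(a)$ and $\ext(a)$ with keys
$a\in[U]$, where $U\le\poly(n)$. The queue starts empty. An operation $\ext(a)$ is \emph{legal}
if $a$ is the least key in the queue, and it then removes $a$. The stream is \emph{valid} if
all extractions are legal and the queue ends empty. The queue holds a set: we are promised
that, before the first illegal extraction, no key is inserted while it is present.

For a string of brackets, the \emph{height} $H_t$ is the number of opening brackets minus the
number of closing brackets among the first $t$ symbols. The verifier can track the height, and
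she outputs $0$ if it becomes negative or if $H_n\neq0$. We assume from now on that neither
happens. The \emph{level} of symbol $t$ is $\max(H_{t-1},H_t)$. The symbols at one level
alternate between opening and closing, and each opening symbol is \emph{paired} with the next
symbol at its level. The string is in \dyck exactly when the two symbols of every pair have the
same type $c\in\{0,1\}$.

To reduce \dyck to \pq, give a bracket of type $c$ at level $\ell$ the key $2(n-\ell)+c+1$.
Opening brackets become insertions and closing brackets become extractions. Until the first
mismatch, the queue holds one key for each open level, and the least key belongs to the highest
one. So the promise holds, and the stream is valid exactly when the string is in \dyck.

\section{Upper Bounds}

\subsection{A Two-Message Protocol for Priority Queues}

\begin{theorem}[Formal Statement of Theorem~\ref{thm:two-informal}]\label{thm:two}
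\pq, and hence \dyck, has a two-message SIP of total cost $2^{O((\log\log n)^2)}$. It also has
one of total cost $2^{O(\sqrt{\log n\log\log n})}$ with a uniform polynomial-time verifier and a
polynomial-time honest prover. In both protocols, the honest prover makes the verifier accept a
valid stream with probability $1$.
\end{theorem}

\noindent\textbf{Discussion.}
A single lookup $T[j]$ can be verified with two messages as follows \cite{CCMTV19}. The
verifier evaluates a low-degree extension of $T$ at a secret point. On learning $j$, she sends
the line through $j$ and that point, and the prover returns the restriction of the extension to
the line. With many tables, however, she has to remember a line and a value for each of them.
We will arrange instead that each lookup overwrites her state without lengthening it. We first
state what we need from PIR, then treat one lookup, and then reduce \pq to lookups.

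\paragraph{Split Decodings.}

\begin{definition}\label{def:split}
A \emph{split decoding} for tables of length $N$ consists of a prime $p$, a finite set $\Omega$,
and the following data for all $b\in\{0,1\}$, $q\in\Omega$ and table indices $j$:
a linear map $A_{b,q}\colon\F_p^N\to\F_p^L$, a vector $\lambda_{b,j,q}\in\F_p^L$, and a
permutation $\pi_j$ of $\Omega$. We require that for all $T\in\F_p^N$, $j$ and $q$,
\begin{equation}\label{eq:split}
T[j]=\langle\lambda_{0,j,q},\,A_{0,q}T\rangle-\langle\lambda_{1,j,q},\,A_{1,\pi_j(q)}T\rangle .
\end{equation}
Its \emph{size} is $s=\log|\Omega|+L\log p+\log N$.
\end{definition}

\begin{lemma}[\cite{BPP26,DG16}]\label{lem:split}
For every $N$ there are split decodings of the following sizes.
\begin{enumerate}[label=(\alph*)]
\item $2^{O((\log\log N)^2)}$.
\item $2^{O(\sqrt{\log N\log\log N})}$, where the columns of $A_{b,q}$, the vectors
$\lambda_{b,j,q}$, and the maps $\pi_j^{\pm1}$ are computable in time $\poly(s)$.
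\end{enumerate}
\end{lemma}

\begin{proof}
(a) This restates the decoding identity of Ball, Podolskii and Prior
\cite[Equation (1) and Theorem 11]{BPP26}. Let $N=2^m$. They give a prime $p$, a set of random
strings $\rho$, and a set of prefixes $\tau$. Each $\rho$ contains a mask $\alpha\in\{0,1\}^m$,
and each $j\in\{0,1\}^m$ defines a bijection $\rho\mapsto\tau$ between the two sets. For every
Boolean function $f$ on $\{0,1\}^m$, the following holds in $\F_p$:
\[
f(j)=a_f(\tau)+\sum_{I\subseteq[m],\ |I|=O(\log m)}c_{f,I}(\rho)\,(-1)^{\sum_{i\in I}(j\oplus\alpha)_i}.
\]
The prefix and the list of coefficients have length $2^{O(\log^2m)}$. Identify both sets with
$\Omega$, and let $\pi_j$ be the bijection. For an indicator $f$ of a single index, let
$A_{0,\rho}f$ be the list of coefficients and let $A_{1,\tau}f$ be $a_f(\tau)$, padded with
zeros. Then \eqref{eq:split} holds for these $f$, with $\lambda_{0,j,\rho}$ the vector of signs
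and $\lambda_{1,j,\rho}=(-1,0,\dots,0)$. Extend the maps linearly.

(b) This is the scheme of Dvir and Gopi, written in characteristic two. Grolmusz \cite{Gro00}
constructs vectors $u_1,\dots,u_N,v_1,\dots,v_N\in\Z_6^k$, with
$k=2^{O(\sqrt{\log N\log\log N})}$, such that $\langle u_i,v_i\rangle=0$ and
$\langle u_i,v_j\rangle\in\{1,3,4\}$ for $i\ne j$. Each vector is computable in time $\poly(k)$.
Let $p=2$, $\Omega=\Z_3^k$ and $\pi_j(q)=q+v_j$. Let $\omega\in\F_4$ have order $3$. For both
values of $b$ put
\[
A_{b,q}T=\sum_i T[i]\,\omega^{\langle u_i,q\rangle}\,(1,\ u_i\bmod 2)\ \in\ \F_4^{k+1},
\]
viewed as a vector over $\F_2$. Its inner product over $\F_4$ with $(1,v_j\bmod2)$ is
\[
G_j(q)=\sum_i T[i]\,\omega^{\langle u_i,q\rangle}\bigl(1+\langle u_i,v_j\rangle\bigr).
\]
Only $i=j$ and the indices with $\langle u_i,v_j\rangle=4$ contribute. Replacing $q$ by $q+v_j$
fixes the first of these terms and multiplies the others by $\omega$. Hence
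\[
\omega\,G_j(q)+G_j(q+v_j)=(\omega+1)\,\omega^{\langle u_j,q\rangle}\,T[j].
\]
Divide by the nonzero coefficient of $T[j]$, and apply an $\F_2$-linear map $\F_4\to\F_2$ that
sends $1$ to $1$. This gives \eqref{eq:split}.
\end{proof}

\paragraph{From a Lookup to a Permutation.}
Fix a split decoding, and let $S=\{0,1\}\times\Omega$ be the set of \emph{states}. For a string
$y\in\{0,1\}^{\lceil\log p\rceil}$, let $\eta_y\colon\F_p\to\{0,1\}$ send $\gamma$ to the inner
product modulo $2$ of $y$ with the binary expansion of $\gamma$. Given $T$ and $j$, write
\[
\gamma_0(q)=\langle\lambda_{0,j,q},A_{0,q}T\rangle,\qquad
\gamma_1(q)=\langle\lambda_{1,j,q},A_{1,\pi_j(q)}T\rangle ,
\]
and define the \emph{step} $\Gamma_{T,j,y}\colon S\to S$ by
\begin{equation}\label{eq:step}
(0,\,q)\ \longmapsto\ \bigl(\eta_y(\gamma_0(q)),\ q\bigr),\qquad\qquad
(1,\,\pi_j(q))\ \longmapsto\ \bigl(1\oplus\eta_y(\gamma_1(q)),\ q\bigr).
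\end{equation}
Since $\pi_j$ is a permutation, this defines the step on every state.

\begin{lemma}\label{lem:step}
The step has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Its value at a state $(b,q')$ is determined by $(b,q')$, $j$, $y$ and the sketch $A_{b,q'}T$.
\item If $T[j]=0$, it is a permutation of $S$ for every $y$.
\item If $T[j]\ne0$, then $\E_y|\Gamma_{T,j,y}(S)|=\frac34|S|$ for uniformly random $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is read off from \eqref{eq:step}, taking $q=q'$ when $b=0$ and $q=\pi_j^{-1}(q')$ when
$b=1$. The pairs $\{(0,q),(1,\pi_j(q))\}$ partition $S$, and the pair indexed by $q$ is mapped
into $\{0,1\}\times\{q\}$. So different pairs have disjoint images. The two states of a pair have
the same image exactly when $\eta_y(\gamma_0(q))\ne\eta_y(\gamma_1(q))$. By \eqref{eq:split},
$\gamma_0(q)-\gamma_1(q)=T[j]$. If $T[j]=0$, no pair merges. Otherwise each pair merges with
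probability exactly $1/2$.
\end{proof}

\paragraph{From a Priority Queue to Lookups.}
Let $d$ be the least integer with $2^d\ge n+2$, and consider times $0,\dots,2^d-1$. Operation
$t$ occurs at time $t$ for $1\le t\le n$, and nothing occurs at the other times. Let
$f_t\in\F_p^U$ record, for each key, its insertions minus its extractions up to time $t$. Define
the \emph{threshold}
\[
a_t=\begin{cases}
a&\text{if operation $t$ is }\ext(a),\\
0&\text{if operation $t$ is an insertion},\\
U&\text{if $t=0$ or $t>n$}.
\end{cases}
\]
Call time $t$ \emph{clean} if $f_t(i)=0$ for all $i\le a_t$.

The \emph{leader} of a dyadic interval is the earliest time in it with the largest threshold.
For a dyadic interval $I$ of length at least $2$, let $t'$ and $t''$ be the leaders of its left
and right halves, and set
\[
\Delta_I=f_{t''}-f_{t'},\qquad j_I=\min(a_{t'},a_{t''}).
\]
We say that $I$ \emph{passes} if $\Delta_I(i)=0$ for all $i\le j_I$.

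\begin{lemma}\label{lem:tests}
The stream is valid if and only if every dyadic interval of length at least $2$ passes.
\end{lemma}

\begin{proof}
In a valid stream, no key $i\le a$ is present just after $\ext(a)$, and the queue is empty at
time $0$ and after time $n$. So every time is clean, and hence every interval passes.

Conversely, suppose that every interval passes. We show that every leader is clean, going from
long intervals to short ones. The leader of the whole range is $0$, which is clean. Suppose that
the leader of $I$ is clean. It is one of $t',t''$, and its threshold is at least $j_I$. The other
of the two times has threshold exactly $j_I$. Since $f_{t'}$ and $f_{t''}$ agree on all keys
$i\le j_I$, that time is clean too. Every time is the leader of an interval of length $1$, so all
times are clean.

Now consider the first illegal extraction $\ext(a)$, if there is one. Just before it, by the
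promise, all counts are $0$ or $1$. Either $a$ is absent, so that its count becomes $-1$, or some
smaller key has count $1$. In both cases that time is not clean. So all extractions are legal.
Finally, time $n+1$ is clean and all counts are $0$ or $1$, so the queue ends empty.
\end{proof}

We compress each test to one table entry with a standard fingerprint \cite{AGHP92}. Let $K$ be
the smallest extension of $\F_p$ with $|K|\ge2U$. Choose $z\in K$ and an $\F_p$-linear map
$\phi\colon K\to\F_p$ uniformly at random, and put $e_i=\phi(z^i)$. Define a table of length
$N=U+1$ by
\[
T_I[j]=\sum_{1\le i\le j}e_i\,\Delta_I(i),\qquad 0\le j\le U .
\]
If $I$ passes then $T_I[j_I]=0$. If $I$ does not pass, then $\sum_{i\le j_I}\Delta_I(i)z^i$ is a
nonzero polynomial in $z$ of degree at most $U$. It takes a nonzero value with probability at least
$1/2$, and $\phi$ maps a nonzero value to a nonzero value with probability $1-1/p$. So in this case
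\begin{equation}\label{eq:fingerprint}
\Pr_{z,\phi}\bigl[T_I[j_I]\ne0\bigr]\ge\tfrac14 .
\end{equation}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:two}}]
Fix a split decoding of size $s$ for tables of length $U+1$. We give a protocol of total cost
$O(s\log n)$. The two cost bounds then follow from Lemma~\ref{lem:split}.

\medskip\noindent\textbf{The map defined by the stream.}
A \emph{seed} is a triple $(z,\phi,y)$, and has $O(s)$ bits. Fix a seed and a scale
$r\in[d]$. Let $I_1,\dots,I_k$ be the dyadic intervals of length $2^r$, from left to right. The
\emph{chain} for this seed and scale is the composition
\[
\Gamma_{T_{I_k},\,j_{I_k},\,y}\circ\cdots\circ\Gamma_{T_{I_1},\,j_{I_1},\,y}\colon S\to S .
\]
Let $\sigma$ be a list of $72$ independent uniform seeds, and let $W=S^{72d}$. Let
$\Psi_\sigma\colon W\to W$ apply the $72d$ chains, one to each coordinate. We claim:
\begin{itemize}
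\item \textbf{Property A:} If the stream is valid, $\Psi_\sigma$ is a permutation for every $\sigma$.
\item \textbf{Property B:} If the stream is invalid, $\E_\sigma|\Psi_\sigma(W)|\le|W|/100$.
\end{itemize}
Property A follows from Lemmas~\ref{lem:tests} and~\ref{lem:step}(ii). For Property B, fix an
interval $I$ that does not pass. The image of a composition is no larger than the image of any
of its steps. By \eqref{eq:fingerprint} and Lemma~\ref{lem:step}(iii), for a random seed the chain
at the scale of $I$ has an image of expected density at most
$1-\frac14\cdot\frac14=\frac{15}{16}$. The image of $\Psi_\sigma$ is the product of the images of
its chains, and the seeds are independent. So its expected density is at most
$(15/16)^{72}<1/100$.

\medskip\noindent\textbf{Evaluating the map in one pass.}
Given $\sigma$ and $w\in W$ before the stream, the verifier can compute $\Psi_\sigma(w)$ in space
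$O(sd)$. She runs all chains side by side, and supplies the empty times herself. Consider one
chain, and suppose that it is in state $(b,q)$ when an interval $I$ of its scale begins.

Let $\mathbf 1_{\ge a}$ be the table with ones at the indices $j\ge a$ and zeros elsewhere. The
verifier keeps a running vector in $\F_p^L$, which is zero when $I$ begins. On $\ins(a)$ she adds
$e_a\,A_{b,q}\mathbf 1_{\ge a}$ to it, and on $\ext(a)$ she subtracts the same vector. For each
half of $I$ she records the largest threshold seen so far, together with the value of the running
vector just after the time at which that threshold first occurred. When $I$ ends, the smaller
of the two recorded thresholds is $j_I$. By linearity, the difference of the two recorded vectors is
$A_{b,q}T_I$. She applies the step, which she can do by Lemma~\ref{lem:step}(i), and keeps only
the new state. Each chain uses $O(s+\log n)$ bits, and the clock can be shared by all chains.

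\medskip\noindent\textbf{Verifier's computation.}
The verifier chooses $\sigma$ and independent uniform $w,w'\in W$. While reading the stream she
computes $\Psi_\sigma(w)$ and $\Psi_\sigma(w')$. She forms a list of four elements of $W$ that has
$\Psi_\sigma(w')$ in a uniformly random secret position $i^*$, and independent uniform elements in
the other three positions. Her question consists of $\sigma$, $\Psi_\sigma(w)$ and the list.

She outputs $1$ if the answer is ``valid'' together with $w$. She outputs $0$ if the answer is
``invalid'' together with $i^*$. Otherwise she outputs $\bot$. (The second test is modeled on the
protocol for graph non-isomorphism \cite{GMW91}.) The space and help costs are $O(sd)$.

\medskip\noindent\textbf{Completeness.}
If the stream is valid, the prover inverts the permutation $\Psi_\sigma$ and always recovers $w$.
If it is invalid, then by Property B all three uniform entries lie outside $\Psi_\sigma(W)$ with
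probability at least $97/100$. The prover then identifies $i^*$ as the only position whose entry
is in the image.

\medskip\noindent\textbf{Soundness.}
We may assume that the prover is deterministic. Suppose that the stream is invalid. Fix $\sigma$
and the list, which are independent of $w$. The prover's guess for $w$ is now a function of
$\Psi_\sigma(w)$, so it is correct for at most $|\Psi_\sigma(W)|$ values of $w$. By Property B the
verifier outputs $1$ with probability at most $1/100$.

Suppose that the stream is valid. By Property A, conditioned on $\sigma$, $w$ and $i^*$, the four
entries of the list are independent and uniform. So the question is independent of $i^*$, and the
verifier outputs $0$ with probability at most $1/4$.

\medskip\noindent\textbf{Running times.}
Use the decoding of Lemma~\ref{lem:split}(b). The verifier computes $A_{b,q}\mathbf 1_{\ge a}$ by
adding up columns, in time $U\cdot\poly(s)$ and space $\poly(s)$.

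The prover searches backwards along each chain. By \eqref{eq:step}, the only possible preimages of
$(b,q)$ under a step are $(0,q)$ and $(1,\pi_j(q))$, and he can test both in polynomial time. On a
valid stream exactly one is a preimage, so he recovers $w$ in polynomial time. On an invalid
stream he runs this search from each entry of the list, one chain at a time. A uniform state has
on average one preimage under any map from $S$ to $S$. So the search from a uniform entry visits
$O(n)$ states in expectation, over all chains together. He abandons a search after $100$ times that
many states. By Markov's inequality and Property B, with probability at least $94/100$ he
certifies that all three uniform entries lie outside the image. He then names the fourth position.
\end{proof}

\noindent We add three remarks on this protocol.
\begin{itemize}
\item \textbf{Other consecutive lookups.} The same proof handles any stream that presents a
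table $T_1$, then an index $j_1$, then $T_2$, then $j_2$, and so on. Whether $T_i[j_i]=0$ for all
$i$ can be verified with two messages at total cost $O(s)$, however many tables there are.

\item \textbf{The role of order.} The sketch taken in each interval is selected by the outcome of
all earlier steps. The verifier therefore does not compute a linear sketch of the stream, and the
method does not apply if all tables arrive before all indices.

\item \textbf{More kinds of brackets.} With $k\le\poly(n)$ types $c\in\{0,\dots,k-1\}$, use the
keys $k(n-\ell)+c+1$. So the theorem also covers documents with many tags, and logs of a stack that
stores $O(\log n)$-bit items.
\end{itemize}

\subsection{A One-Message Protocol for Brackets}

\begin{theorem}[Formal Statement of Theorem~\ref{thm:one-informal}]\label{thm:one}
For all integers $1\le h,v\le n$ with $hv^2\ge n$, \dyck has a one-message SIP with help cost
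$O(h\log n)$ and space cost $O(v\log n)$.
\end{theorem}

\begin{proof}
Cut the stream into \emph{epochs} of $hv$ symbols, the last possibly shorter. There are at most
$v$ epochs. A pair of brackets is \emph{internal} if both symbols lie in one epoch. A closing symbol
belongs to an internal pair exactly when its level exceeds the least height reached earlier in its
epoch, including the height at the start of the epoch. So the verifier can recognize such symbols.

\medskip\noindent\textbf{Part One: internal pairs.}
The levels that occur in an epoch lie in a window of $2hv$ levels, determined by its starting
height. Identify this window with $[2h]\times[v]$. Consider an integer array $w$ on the window that
is reset to zero when an epoch begins. An opening symbol of type $c$ adds $c$ to the entry at its
level. The closing symbol of an internal pair subtracts its type from that entry. Other symbols
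leave the array unchanged. Let $w_t$ be the array after symbol $t$, let $(z_t,y_t)$ be the position
of the level of symbol $t$, and put
\[
D=\sum_t w_t(z_t,y_t)^2 ,
\]
where $t$ ranges over the closing symbols of all internal pairs in the stream. If all internal
pairs match, every term is $0$. Otherwise the first internal pair to close with a mismatch
contributes $1$. So $D=0$ exactly when all internal pairs match. Also $0\le D\le n^3$.

Work over a prime field $\F$ with $100n^3\le|\F|\le200n^3$. Let $\delta_z$, for $z\in[2h]$, be the
Lagrange basis polynomials on $[2h]$, and let $\tilde w_t(Z,y)=\sum_z w_t(z,y)\,\delta_z(Z)$. With
$t$ ranging as before, define
\[
g(Z)=\sum_t\delta_{z_t}(Z)\,\tilde w_t(Z,y_t)^2 .
\]
Then $\deg g<6h$ and $\sum_{z\in[2h]}g(z)=D$. The verifier picks a secret $r\in\F$ and maintains
the $v$ values $\tilde w_t(r,y)$. As in \cite{Tha16}, she adds each term of $g(r)$ to a running sum
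when its symbol arrives. The prover sends a polynomial $g^*$ of degree less than $6h$. The verifier
outputs $\bot$ unless $g^*(r)=g(r)$, and otherwise sets $D^*=\sum_{z\in[2h]}g^*(z)$. A polynomial
$g^*\ne g$ survives this check with probability at most $6h/|\F|\le0.06$.

\medskip\noindent\textbf{Part Two: the remaining pairs.}
For an epoch $E$, let $m_E$ be the least height reached in $E$, including its starting height, and
let $t_E$ be the first time in $E$ at which it is reached. For $\ell>m_E$, let $u_E(\ell)$ be the sum
modulo $2$ of the types of all symbols at level $\ell$ from time $t_E+1$ to the end of the stream.
These symbols form complete pairs. So $u_E=0$ for every $E$ if the string is in \dyck.

Suppose that all internal pairs match but some other pair does not. Take the mismatched pair that
opens last. Let $\ell$ be its level, and let $E$ be the epoch in which it opens. The height is
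$\ell-1$ just before it opens, and is at least $\ell$ for the rest of $E$. Hence $m_E<\ell$, and the
pair opens after $t_E$. Any earlier pair at level $\ell$ that opens after $t_E$ lies inside $E$, so it
matches. All later pairs match by our choice. Therefore $u_E(\ell)=1$.

The verifier picks $\zeta$ at random in a field of characteristic two and size between $10n$ and
$20n$. For every epoch she stores $m_E$ and maintains $\sum_{\ell>m_E}u_E(\ell)\zeta^\ell$. For the
current epoch, she resets this sum to zero whenever the height reaches a new minimum. This takes
$O(v\log n)$ bits. A fixed nonzero $u_E$ gives the sum zero with probability at most $0.1$.

\medskip\noindent\textbf{Completeness and Soundness.}
If $g^*$ survives its check, the verifier outputs $1$ when $D^*=0$ and all the sums of Part Two
vanish, and outputs $0$ otherwise. When $g^*=g$ this output is correct with probability at least
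$0.9$. When $g^*\neq g$ she outputs $\bot$ with probability at least $0.94$.
\end{proof}

\section{A Lower Bound for Oblivious Verifiers}

We use the following theorem of Chakrabarti et al.\ \cite{CCKM13} and of Jain and Nayak
\cite{JN14}. Every randomized one-pass algorithm that recognizes \dyck with error at most $1/3$
keeps $\Omega(\sqrt n)$ bits of memory between tokens.

\begin{theorem}[Formal Statement of Theorem~\ref{thm:lb-informal}]\label{thm:lb}
If an oblivious two-message SIP for \dyck or \pq has help cost $h$ and space cost $v$, then
$hv=\Omega(\sqrt n)$.
\end{theorem}

\begin{proof}
The reduction from \dyck to \pq is deterministic and adds $O(\log n)$ bits of space, which the
simulation below pays only once. So it suffices to treat \dyck. For a question $q$ and an answer
$a$, let $P_x(q,a)$ be the probability that the verifier outputs $1$ on stream $x$ and answer $a$,
conditioned on her question being $q$. The best prover makes her output $1$ with probability
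\[
V(x)=\E_q\max_aP_x(q,a).
\]
This is at least $2/3$ when $x\in\dyck$ and at most $1/3$ otherwise.

We estimate $V(x)$ without a prover. Before the stream, sample a question $q$, and then sample
$Ch$ independent coin strings conditioned on producing $q$, where $C$ is a large constant. This is
possible because the question does not depend on $x$. Run one copy of the verifier for each coin
string. At the end, try all of the fewer than $2^{h+1}$ answers on every copy. By Hoeffding's
inequality and a union bound, this estimates $\max_aP_x(q,a)$ within $1/20$, except with a probability
that tends to $0$ as $C$ grows. Doing this in parallel for a large constant number of independent
questions, and averaging, estimates $V(x)$ within $1/10$ with probability at least $2/3$. The
resulting one-pass algorithm recognizes \dyck and keeps $O(hv)$ bits between tokens.
\end{proof}

\section{Open Questions}

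Our results fix the number of messages needed for subpolynomial cost. They do not fix the exact
cost with either one or two messages.

\begin{itemize}
\item Do \dyck and \pq have two-message SIPs of total cost $\polylog(n)$? A split decoding of size
$\polylog(N)$ would suffice.

\item What is the one-message cost of \dyck? Theorems~\ref{thm:one} and~\ref{thm:lb} place it between
$\Omega(n^{1/4})$ and $O(n^{1/3}\log n)$. For \pq we know nothing better than $\tilde O(\sqrt n)$.

\item Does Theorem~\ref{thm:two} extend to queues that hold many copies of a key? Our proof counts
keys modulo a fixed prime, and uses the promise to make the first error visible.

\item Can polynomially many lookups be verified with a bounded number of messages at cost
$n^{o(1)}$ when all tables precede all indices? This is a form of set disjointness, whose
Arthur--Merlin communication complexity remains open.
\end{itemize}

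\begin{thebibliography}{BEGKN94}

\bibitem[AGHP92]{AGHP92}
N.~Alon, O.~Goldreich, J.~H{\aa}stad, and R.~Peralta.
Simple constructions of almost $k$-wise independent random variables.
\emph{Random Structures \& Algorithms}, 3(3), 1992.

\bibitem[AV21]{AV21}
B.~Applebaum and P.~N. Vasudevan.
Placing conditional disclosure of secrets in the communication complexity universe.
\emph{J. Cryptology}, 34, 2021.

\bibitem[BEGKN94]{BEGKN94}
M.~Blum, W.~Evans, P.~Gemmell, S.~Kannan, and M.~Naor.
Checking the correctness of memories.
\emph{Algorithmica}, 12, 1994.

\bibitem[BPP26]{BPP26}
M.~Ball, V.~Podolskii, and M.~Prior.
Quasipolynomial-size private simultaneous messages, improved PIR and LDC.
arXiv:2612.15483, 2026.

\bibitem[CCKM13]{CCKM13}
A.~Chakrabarti, G.~Cormode, R.~Kondapally, and A.~McGregor.
Information cost tradeoffs for augmented index and streaming language recognition.
\emph{SIAM J. Comput.}, 42(1), 2013.

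\bibitem[CCMT14]{CCMT14}
A.~Chakrabarti, G.~Cormode, A.~McGregor, and J.~Thaler.
Annotations in data streams.
\emph{ACM Trans. Algorithms}, 11(1), 2014.

\bibitem[CCMTV19]{CCMTV19}
A.~Chakrabarti, G.~Cormode, A.~McGregor, J.~Thaler, and S.~Venkatasubramanian.
Verifiable stream computation and Arthur--Merlin communication.
\emph{SIAM J. Comput.}, 48(4), 2019.

\bibitem[CKLR11]{CKLR11}
K.-M. Chung, Y.~T. Kalai, F.-H. Liu, and R.~Raz.
Memory delegation.
In \emph{CRYPTO}, 2011.

\bibitem[CKM07]{CKM07}
M.~Chu, S.~Kannan, and A.~McGregor.
Checking and spot-checking the correctness of priority queues.
In \emph{ICALP}, 2007.

\bibitem[CQW26]{CQW26}
Y.~Cao, H.~Qi, and H.~Wang.
Separating $\mathsf{PH}^{\mathrm{cc}}$ from $\mathsf{PSPACE}^{\mathrm{cc}}$ via Walsh--Hadamard rigidity.
arXiv:2612.21418, 2026.

\bibitem[CTY11]{CTY11}
G.~Cormode, J.~Thaler, and K.~Yi.
Verifying computations with streaming interactive proofs.
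\emph{PVLDB}, 5(1), 2011.

\bibitem[DG16]{DG16}
Z.~Dvir and S.~Gopi.
2-server PIR with subpolynomial communication.
\emph{J. ACM}, 63(4), 2016.

\bibitem[FM13]{FM13}
N.~Fran\c{c}ois and F.~Magniez.
Streaming complexity of checking priority queues.
In \emph{STACS}, 2013.

\bibitem[GMW91]{GMW91}
O.~Goldreich, S.~Micali, and A.~Wigderson.
Proofs that yield nothing but their validity, or all languages in NP have zero-knowledge proof systems.
\emph{J. ACM}, 38(3), 1991.

\bibitem[GR15]{GR15}
T.~Gur and R.~Raz.
Arthur--Merlin streaming complexity.
\emph{Information and Computation}, 243, 2015.

\bibitem[Gro00]{Gro00}
V.~Grolmusz.
Superpolynomial size set-systems with restricted intersections mod 6 and explicit Ramsey graphs.
\emph{Combinatorica}, 20(1), 2000.

\bibitem[JN14]{JN14}
R.~Jain and A.~Nayak.
The space complexity of recognizing well-parenthesized expressions in the streaming model: the index function revisited.
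\emph{IEEE Trans. Inform. Theory}, 60(10), 2014.

\bibitem[KRRSV20]{KRRSV20}
I.~Kaslasi, G.~N. Rothblum, R.~D. Rothblum, A.~Sealfon, and P.~N. Vasudevan.
Batch verification for statistical zero knowledge proofs.
In \emph{TCC}, 2020.

\bibitem[LVW17]{LVW17}
T.~Liu, V.~Vaikuntanathan, and H.~Wee.
Conditional disclosure of secrets via non-linear reconstruction.
In \emph{CRYPTO}, 2017.

\bibitem[MMN14]{MMN14}
F.~Magniez, C.~Mathieu, and A.~Nayak.
Recognizing well-parenthesized expressions in the streaming model.
\emph{SIAM J. Comput.}, 43(6), 2014.

\bibitem[MNRV24]{MNRV24}
C.~Mu, S.~Nassar, R.~D. Rothblum, and P.~N. Vasudevan.
Strong batching for non-interactive statistical zero-knowledge.
In \emph{EUROCRYPT}, 2024.

\bibitem[RRR16]{RRR16}
O.~Reingold, G.~N. Rothblum, and R.~D. Rothblum.
Constant-round interactive proofs for delegating computation.
In \emph{STOC}, 2016.

\bibitem[Tha16]{Tha16}
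J.~Thaler.
Semi-streaming algorithms for annotated graph streams.
In \emph{ICALP}, 2016.

\end{thebibliography}

\end{document}
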